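\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Local data stability for Maxwell's equations:\\ a short proof by Hertz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\nabla\!\times\!}
\newcommand{\diver}{\nabla\cdot}
\newcommand{\Hc}[1]{H(#1;\mathrm{curl})}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Caro's logarithmic stability estimate for the time-harmonic Maxwell equations, when the inaccessible part of the boundary lies in a plane or a sphere. Hertz potentials replace the augmented Dirac system. The argument needs fewer a priori bounds and gives a larger exponent.
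\end{abstract}

\section*{Introduction}

Consider an isotropic body occupying a bounded Lipschitz domain $U\subset\R^3$, with permittivity $\varepsilon$, permeability $\mu$ and conductivity $\sigma$. Fix a frequency $\omega>0$ and put $\gamma=\varepsilon+i\sigma/\omega$. The electric and magnetic fields obey
\begin{equation}\label{eq:ME}
\curl H+i\omega\gamma E=0,\qquad \curl E-i\omega\mu H=0 .
\end{equation}
The inverse problem is to recover $\mu$ and $\gamma$ from measurements on an open part $\Gamma$ of $\partial U$.

Since $\omega$ may be resonant, the measurements are described by a set instead of a map. Let $N$ be the outer unit normal. The \emph{restricted Cauchy data set} $C_\Gamma$ consists of the pairs
\[
(T,S)=(N\times E,\ N\times H|_\Gamma)\in TH_0(\Gamma)\times TH(\Gamma),
\]
where $E,H\in\Hc{U}$ solve \eqref{eq:ME} and $N\times E$ is supported in $\overline\Gamma$. The spaces are recalled in Subsection \ref{sec:spaces}. We write $C^j_\Gamma$ for the set belonging to $\mu_j,\gamma_j$. The next three definitions come from \cite{Ca}.

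\begin{definition}\label{def:dist}
The distance between two restricted Cauchy data sets is
\[
\delta_C(C^1_\Gamma,C^2_\Gamma)=\max_{j\neq k}\ \sup\big\{\operatorname{dist}\big((T,S),C^j_\Gamma\big):(T,S)\in C^k_\Gamma,\ \|T\|_{TH_0(\Gamma)}=1\big\},
\]
where $\operatorname{dist}$ refers to the norm of $TH_0(\Gamma)\times TH(\Gamma)$.
\end{definition}

\begin{definition}
Fix $M>0$ and $0<s<1/2$. A pair $\mu,\gamma\in C^{1,1}(\overline U)$ is \emph{admissible} if
\begin{equation}\label{eq:apriori}
\operatorname{Re}\gamma\ge M^{-1},\qquad \mu\ge M^{-1},\qquad
\|\gamma\|_{W^{2,\infty}(U)}+\|\mu\|_{W^{2,\infty}(U)}\le M,
\end{equation}
and also $\|\gamma\|_{H^{2+s}(U)}+\|\mu\|_{H^{2+s}(U)}\le M$ and $\|\gamma\|_{C^{0,1}(\overline\Gamma)}+\|\mu\|_{C^{0,1}(\overline\Gamma)}<M$.
\end{definition}

\begin{definition}
Let $B$ be a modulus of continuity. An admissible pair $\mu_1,\gamma_1$ is \emph{$B$-stable on $\Gamma$ at frequency $\omega$} if, for every admissible pair $\mu_2,\gamma_2$, both
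\begin{gather*}
\|\gamma_1-\gamma_2\|_{C^{0,1}(\overline\Gamma)}+\|\mu_1-\mu_2\|_{C^{0,1}(\overline\Gamma)},\\
\|\nabla(\gamma_1-\gamma_2)\|_{L^\infty(\Gamma)}+\|\nabla(\mu_1-\mu_2)\|_{L^\infty(\Gamma)}
\end{gather*}
are at most $B(\delta_C(C^1_\Gamma,C^2_\Gamma))$.
\end{definition}

The inaccessible part $\Gamma_0=\partial U\setminus\overline\Gamma$ will lie in a plane or in a sphere. Subsection \ref{sec:geometry} gives the precise conditions. Our aim is a simpler proof of the following result.

\begin{theorem}\label{th:caro}
Let $U$ be a suitable partially flat or suitable partially spherical domain, and let $\omega>0$. Let $\mu_1,\gamma_1$ and $\mu_2,\gamma_2$ be $B$-stable on $\Gamma$ at frequency $\omega$, where $B(r)\ge r$ for $0\le r<1$. Suppose that $\partial_N\mu_j=\partial_N\gamma_j=0$ on $\Gamma_0$ for $j=1,2$. Then
\[
\|\gamma_1-\gamma_2\|_{H^1(U)}+\|\mu_1-\mu_2\|_{H^1(U)}\le C\,\big|\log B(\delta_C(C^1_\Gamma,C^2_\Gamma))\big|^{-\lambda}
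\]
for every $0<\lambda\le1/3$, with $C$ depending only on $M$ once $U$ and $\omega$ are fixed.
\end{theorem}

This is Theorem 1 of Caro \cite{Ca}, where it is stated for some $\lambda\in(0,s^2/3)$. As in the proof given there, it is understood that $B(\delta_C)<1$. Some upper bound is unavoidable, since $B$ can be replaced by any larger multiple of itself. We shall prove a slightly more general statement.

\begin{theorem}\label{th:main}
Let $U$ and $\omega$ be as above, and let $\mu_j,\gamma_j\in C^{1,1}(\overline U)$, $j=1,2$, satisfy \eqref{eq:apriori} and
\begin{equation}\label{eq:neumann}
\partial_N(\gamma_1/\gamma_2)=\partial_N(\mu_1/\mu_2)=0\quad\text{on }\Gamma_0 .
\end{equation}
Let $0<\delta<1$. Suppose that $\delta_C(C^1_\Gamma,C^2_\Gamma)\le\delta$, and that $\gamma_1-\gamma_2$, $\mu_1-\mu_2$ and their gradients have modulus at most $\delta$ on $\Gamma$. Then, with $C=C(U,\omega,M)$,
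\begin{equation}\label{eq:main}
\|\gamma_1-\gamma_2\|_{H^1(U)}+\|\mu_1-\mu_2\|_{H^1(U)}\le C|\log\delta|^{-\lambda},\qquad 0<\lambda\le1/3 .
\end{equation}
\end{theorem}

To deduce Theorem \ref{th:caro}, note that $B(\delta_C)<1$ forces $\delta_C<1$, because $B$ is non-decreasing. Hence $\delta_C\le B(\delta_C)$, and we may take $\delta=B(\delta_C)$, or let $\delta\to0$ if this number vanishes. The choice $\delta=\delta_C$ gives in the same way Corollary 1 and Theorem 2 of \cite{Ca}:

\begin{corollary}
Let $U$ and $\omega$ be as above. Let two pairs satisfy \eqref{eq:apriori} and \eqref{eq:neumann} and agree to first order on $\Gamma$. If $0<\delta_C<1$, then \eqref{eq:main} holds with $\delta=\delta_C$. If $C^1_\Gamma=C^2_\Gamma$, the two pairs coincide in $U$.
\end{corollary}

With data on the whole boundary, uniqueness is due to Ola, P\"aiv\"arinta and Somersalo \cite{OPS}. Ola and Somersalo \cite{OS} simplified the proof by embedding \eqref{eq:ME} in an $8\times8$ Dirac system, which is a factor of a Schr\"odinger operator and so admits the exponential solutions of Sylvester and Uhlmann \cite{SyU}. Stability was proved in \cite{Ca0}, following Alessandrini's scheme \cite{A}.

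For local data, the reflection method was introduced by Isakov \cite{I} for scalar equations and made quantitative by Heck and Wang \cite{HW}. Caro, Ola and Salo \cite{COS} carried it over to Maxwell's equations, and \cite{Ca} added stability. Later uniqueness results include \cite{COST}, based on Carleman estimates, \cite{P}, for a slab, and \cite{AdH}, for $\varepsilon=0$. The last of these avoids the Dirac system, at the cost of first order terms, mollified coefficients and transport equations. We know of no proof of the stability estimate other than the one in \cite{Ca}.

That proof uses three $8\times8$ Schr\"odinger operators and imports two families of special solutions from \cite{Ca0}. It also needs product and duality lemmas for trace spaces on $\Gamma$, a quantitative Riemann--Lebesgue lemma, interpolation, and a Carleman estimate with boundary terms. We dispense with these by three changes.
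\begin{itemize}
\item[(i)] We use one $6\times6$ Schr\"odinger equation, for Hertz potentials. \emph{Every} solution of it yields a solution of \eqref{eq:ME}. There are no auxiliary scalar fields whose vanishing must be arranged, and one family of special solutions serves both media.
\item[(ii)] We extend the two media so that they differ by $O(\delta)$ outside $U$ and agree far away. The data then enter through a single use of Green's formula, and no boundary term appears afterwards.
\item[(iii)] We average in the large parameter and bound the reflected term by Plancherel's theorem. This is why $s$ plays no role.
\end{itemize}
Our special solutions are built directly in a half-ball, where they satisfy Robin conditions. This also settles a point in the spherical case that the arXiv version of \cite{Ca} does not address: the Kelvin transform does not preserve the condition $\partial_N\gamma_j=\partial_N\mu_j=0$ (see the remark in Section \ref{sec:sphere}).

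The ingredients have the following sources. Hertz potentials are classical; for potentials in inhomogeneous media see \cite{Ni,WG}. Up to normalization and transposition, our matrix $Q$ is the vector block of one of the potentials in the reduction of \cite{OS,COS}. Writing the integral identity in terms of $Q_1-Q_2$ follows \cite{KSU,Ca0,Ca}, and the concluding unique continuation argument goes back to \cite{OPS}. Special solutions with boundary conditions and an $O(\tau^{-1/2})$ remainder were obtained by other means in \cite{COST}. We use instead H\"ahner's Fourier series \cite{Ha}, with Isakov's phases. Averaging in the large parameter was used for another purpose by Haberman and Tataru \cite{HT}. Lemma \ref{le:treves} is a case of an inequality of Treves \cite{Tr}.

There are three sections. Section \ref{sec:prelim} fixes the notation and introduces the potentials. Section \ref{sec:flat} proves Theorem \ref{th:main} for partially flat domains, and Section \ref{sec:sphere} reduces the spherical case to that one.

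\section{Preliminaries}\label{sec:prelim}

Constants $C$ depend only on $U$, $\omega$ and $M$. The dot product is bilinear, without complex conjugation. We write $x=(x',x_3)$, $\cR x=(x',-x_3)$ and $\hat f(\xi)=\int e^{-i\xi\cdot x}f\,dx$.

The left side of \eqref{eq:main} is at most $C$. It is therefore enough to treat $\lambda=1/3$ and small $\delta$, and nothing is lost if $\delta$ and $M$ are multiplied by constants. Replacing $H,\gamma,\mu$ by $iH,\omega\gamma,\omega\mu$, we bring \eqref{eq:ME} to the symmetric form $\cM F=0$, where
\[
F=(E,H),\qquad \cM F=(\curl H-\gamma E,\ \curl E-\mu H).
\]
We keep this normalization from now on. Using the principal logarithm, we put $\gamma=e^{2\alpha}$ and $\mu=e^{2\beta}$.

\subsection{Spaces and traces}\label{sec:spaces}

Let $O$ be a bounded Lipschitz domain, and $\Hc{O}$ the space of $L^2$ fields with curl in $L^2$. For $u,v$ in this space, set
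\[
b_O(u,v)=\int_O(\curl u)\cdot v-u\cdot(\curl v)\,dx .
\]
The tangential trace is defined by $\langle N\times u,v|_{\partial O}\rangle=b_O(u,v)$ for $v\in H^1(O)^3$. We use two standard facts.
\begin{itemize}
\item If $N\times u=0$, then $u$ is a limit in $\Hc{O}$ of fields in $C_0^\infty(O)^3$, so that $b_O(u,v)=0$ for all $v\in\Hc{O}$ \cite[Chapter 3]{Mo}.
\item There is a bounded extension operator $W^{2,\infty}(O)\to W^{2,\infty}(\R^3)$ \cite[Chapter VI]{St}.
\end{itemize}
For $F=(E,H)$ and $F'=(E',H')$ in $\Hc{O}^2$, the definitions give Green's formula
\begin{equation}\label{eq:green}
\int_O\cM F\cdot F'-F\cdot\cM F'\,dx=b_O(E,H')+b_O(H,E').
\end{equation}

The space $TH(\partial U)$ consists of the traces $N\times u$ with $u\in\Hc{U}$, and $TH(\Gamma)$ of their restrictions to $\Gamma$. Both carry the quotient norm from $\Hc{U}$; equivalent norms would only change $\delta_C$ by a bounded factor. The subspace of $TH(\partial U)$ formed by the traces supported in $\overline\Gamma$ is $TH_0(\Gamma)$. Since Cauchy data sets are linear spaces,
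\begin{equation}\label{eq:dist}
\operatorname{dist}\big((T,S),C^2_\Gamma\big)\le\delta_C(C^1_\Gamma,C^2_\Gamma)\,\|T\|_{TH_0(\Gamma)}\qquad\text{for }(T,S)\in C^1_\Gamma .
\end{equation}
For $T=0$ this follows by adding a small multiple of an element with $T\ne0$ and passing to the limit. (Definition \ref{def:dist} presupposes such elements, and the Fredholm alternative for \eqref{eq:ME} provides them.)

\subsection{From a Schr\"odinger equation to Maxwell's system}

Let $\alpha,\beta\in W^{2,\infty}(O)$. Given $Z=(z_e,z_m)\in H^2(O)^3\times H^2(O)^3$, form the Hertz potentials $\Pi_e=e^{-\alpha}z_e$ and $\Pi_m=e^{-\beta}z_m$, and define $\cN Z=(E,H)$ by
\begin{equation}\label{eq:hertz}
\begin{aligned}
E&=\nabla\big(\gamma^{-1}\diver(\gamma\Pi_e)\big)+\gamma\mu\,\Pi_e+\mu\,\curl\Pi_m,\\
H&=\nabla\big(\mu^{-1}\diver(\mu\Pi_m)\big)+\gamma\mu\,\Pi_m+\gamma\,\curl\Pi_e .
\end{aligned}
\end{equation}
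Each of these is the gradient of an $H^1$ function plus an $H^1$ field, so $\cN Z\in\Hc{O}^2$. With $A=\operatorname{diag}(e^\alpha I_3,e^\beta I_3)$ we have, pointwise,
\begin{equation}\label{eq:principal}
\big|A\cN Z-(\nabla\diver z_e,\ \nabla\diver z_m)\big|\le C(|Z|+|\nabla Z|).
\end{equation}

\begin{lemma}\label{le:hertz}
One has $\cM\cN=A(-\Delta+Q)$, where $Q$ is the bounded matrix
\begin{gather*}
Q=\begin{pmatrix}V_eI_3-2\nabla^2\alpha&2\nabla e^{\alpha+\beta}\times\\[2pt] 2\nabla e^{\alpha+\beta}\times&V_mI_3-2\nabla^2\beta\end{pmatrix},\\
V_e=\Delta\alpha+\nabla\alpha\cdot\nabla\alpha-\gamma\mu,\qquad
V_m=\Delta\beta+\nabla\beta\cdot\nabla\beta-\gamma\mu .
\end{gather*}
\end{lemma}

\begin{proof}
By symmetry it suffices to check the first row. The terms containing $\curl\Pi_m$ cancel, leaving
\[
\curl H-\gamma E=\curl(\gamma\curl\Pi_e)-\gamma\nabla\big(\gamma^{-1}\diver(\gamma\Pi_e)\big)-\gamma^2\mu\,\Pi_e+\nabla(\gamma\mu)\times\Pi_m .
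\]
Multiply by $e^{-\alpha}$. The last two terms become $-\gamma\mu z_e+2\nabla e^{\alpha+\beta}\times z_m$. In terms of the operators $\partial_j^\pm=e^{\mp\alpha}\partial_je^{\pm\alpha}=\partial_j\pm(\partial_j\alpha)$, the first two become $\nabla^+\times(\nabla^-\times z_e)-\nabla^-(\nabla^+\cdot z_e)$. The $k$-th component of this field is
\[
\sum_j\Big([\partial_j^+,\partial_k^-]\,z_e^{(j)}-\partial_j^+\partial_j^-z_e^{(k)}\Big).
\]
Finally, $[\partial_j^+,\partial_k^-]=-2\,\partial_j\partial_k\alpha$ and $\sum_j\partial_j^+\partial_j^-=\Delta-(\Delta\alpha)-\nabla\alpha\cdot\nabla\alpha$.
\end{proof}

\subsection{The geometry of $U$}\label{sec:geometry}

The domains are those of \cite{Ca}.

\begin{definition}
A bounded Lipschitz domain $U$ is \emph{partially flat} if, in some euclidean coordinates, $U\subset\{x_3<0\}$ and the interior $\Gamma_0$ of $\partial U\cap\{x_3=0\}$, relative to the plane, is non-empty. It is \emph{suitable} if $\Omega=U\cup\Gamma_0\cup\cR(U)$ is a Lipschitz domain.

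A bounded Lipschitz domain $U$ is \emph{partially spherical} if it lies in a ball of radius $r_0$ whose boundary sphere passes through $0\notin\overline U$, and the part of $\partial U$ on that sphere has non-empty relative interior $\Gamma_0$. The inversion $\mathcal K(x)=4r_0^2\,x/|x|^2$ takes the ball to a half-space, and $U$ is \emph{suitable} if $\mathcal K(U)$ is a suitable partially flat domain in that half-space.

In both cases $\Gamma=\partial U\setminus\overline{\Gamma_0}$.
\end{definition}

Since $\partial U$ is locally a graph, $U$ coincides with the half-space or the ball near each point of $\Gamma_0$, and $\Gamma_0=\partial U\setminus\overline\Gamma$.

\section{The partially flat case}\label{sec:flat}

In this section $U$ is a suitable partially flat domain, and the hypotheses of Theorem \ref{th:main} hold. A dilation changes the coefficients and $\delta_C$ only by bounded factors, so we may assume $U\subset\{|x|<1\}$. We work in a half-ball $D$ with flat face $\Sigma$:
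\[
D=\{|x|<3,\ x_3<0\},\qquad \Sigma=\{|x|<3,\ x_3=0\}.
\]
Fix $\chi_0\in C_0^\infty(\{|x|<3\})$ equal to $1$ near $\{|x|\le2\}$. A subscript $j$ on $\cM,\cN,A,Q,V_e,V_m$ refers to the pair $\mu_j,\gamma_j$.

\subsection{Extending the coefficients}

\begin{lemma}\label{le:ext}
The functions $\alpha_j,\beta_j$ have extensions, bounded by $C$ in $W^{2,\infty}(\R^3)$, such that
\[
w=(w_e,w_m)=(\alpha_1-\alpha_2,\ \beta_1-\beta_2)
\]
is even in $x_3$, vanishes for $|x|>2$, and satisfies $|w|\le C\delta$ in $D\setminus U$.
\end{lemma}

\begin{proof}
By \eqref{eq:neumann}, $\partial_3w=0$ on $\Gamma_0$, so the even extension of $w$ belongs to $W^{2,\infty}(\Omega)$. Extend it to $\R^3$ and let $\tilde w$ be the even part of the result. Since $\partial\Omega\subset\overline\Gamma\cup\cR(\overline\Gamma)$, we have $|\tilde w|+|\nabla\tilde w|\le C\delta$ on $\partial\Omega$. Put $r=\delta^{1/2}$. By Taylor's formula,
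\[
|\tilde w|\le Cr^2,\qquad|\nabla\tilde w|\le Cr\qquad\text{within distance $r$ of }\partial\Omega .
\]
Take a smooth $\chi$, even in $x_3$, equal to $1$ on $\Omega$ and supported within distance $r$ of $\Omega$, with $|\nabla^l\chi|\le Cr^{-l}$ for $l\le2$. Then $\chi\tilde w$ is bounded by $C$ in $W^{2,\infty}(\R^3)$ and has the three properties required of $w$. Now extend $(\alpha_2,\beta_2)$ from $U$ by the extension operator, and set $(\alpha_1,\beta_1)=(\alpha_2,\beta_2)+\chi\tilde w$.
\end{proof}

From here on, $\gamma_j=e^{2\alpha_j}$ and $\mu_j=e^{2\beta_j}$ denote the extended coefficients.

\subsection{Passing from the boundary data to the interior}

Let $u,v\in\Hc{D}$. Then
\begin{equation}\label{eq:vanish}
b_D(u,v)=0\quad\text{if $N\times u=0$ on $\Sigma$ and $u$ or $v$ vanishes for $|x|>2$.}
\end{equation}
Indeed, $b_D(u,v)=b_D(\chi_0u,v)$, and $\chi_0u$ has zero tangential trace on all of $\partial D$.

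\begin{lemma}\label{le:data}
For $j=1,2$, let $F_j=(E_j,H_j)\in\Hc{D}^2$ solve $\cM_jF_j=0$ in $D$, with $N\times E_j=0$ on $\Sigma$. Then
\[
\Big|\int_DF_1\cdot(\cM_1-\cM_2)F_2\,dx\Big|\le C\delta\,\|F_1\|_{L^2(D)}\|F_2\|_{L^2(D)} .
\]
\end{lemma}

\begin{proof}
The operator $\cM_2-\cM_1$ is the diagonal matrix with entries $\gamma_1-\gamma_2$ and $\mu_1-\mu_2$. Lemma \ref{le:ext} therefore bounds the integral over $D\setminus U$.

Let $F=(E,H)$ be any solution of $\cM_2F=0$ in $U$ with $N\times E\in TH_0(\Gamma)$. Formula \eqref{eq:green} for $\cM_2$, applied to $F_1-F$ and $F_2$, gives
\begin{equation}\label{eq:aless}
\int_U(\cM_2-\cM_1)F_1\cdot F_2\,dx=b_U(E_1-E,H_2)+b_U(H_1-H,E_2).
\end{equation}
For $v\in\Hc{U}$, the number $b_U(v,H_2)$ depends only on $N\times v$. We claim that $b_U(v,E_2)$ depends only on $N\times v|_\Gamma$. If this restriction vanishes, then $b_U(v,\phi)=0$ for all $\phi\in C_0^\infty(D)^3$, because $\partial U\cap D\subset\Gamma$. This says that the extension $v^0$ of $v$ by zero lies in $\Hc{D}$, with curl $(\curl v)^0$. So $b_U(v,E_2)=-b_D(E_2,v^0)=0$ by \eqref{eq:vanish}, which proves the claim.

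The equations give $\|F_j\|_{\Hc{D}^2}\le C\|F_j\|_{L^2(D)}$. By the definition of the quotient norms, \eqref{eq:aless} is thus bounded in modulus by
\[
C\Big(\|N\times(E_1-E)\|_{TH(\partial U)}+\|N\times(H_1-H)|_\Gamma\|_{TH(\Gamma)}\Big)\|F_2\|_{L^2(D)} .
\]
As $\Gamma_0\subset\Sigma$, the Cauchy data of $F_1$ belong to $C^1_\Gamma$. Take the infimum over $F$ and apply \eqref{eq:dist}.
\end{proof}

On $Z=(z_e,z_m)\in H^2(D)^6$ we impose the boundary conditions
\begin{equation}\label{eq:bc}
\begin{gathered}
z_e^{(1)}=z_e^{(2)}=z_m^{(3)}=0,\\
\partial_3(e^{\alpha}z_e^{(3)})=\partial_3(e^{-\beta}z_m^{(1)})=\partial_3(e^{-\beta}z_m^{(2)})=0
\end{gathered}
\qquad\text{on }\Sigma .
\end{equation}
They make the tangential parts of $\Pi_e$ and $\curl\Pi_m$ vanish on $\Sigma$. They also make the $H^1$ function $\gamma^{-1}\diver(\gamma\Pi_e)$ vanish there, and hence the tangential trace of its gradient. So \emph{the field $E$ in \eqref{eq:hertz} satisfies $N\times E=0$ on $\Sigma$}. Moreover, \eqref{eq:bc} involves the coefficients only through $\partial_3\alpha$ and $\partial_3\beta$ on $\Sigma$. Since $w$ is even, \emph{the conditions are the same for both media}.

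\begin{proposition}\label{pr:identity}
For $j=1,2$, let $Z_j\in H^2(D)^6$ satisfy $(-\Delta+Q_j)Z_j=0$ and \eqref{eq:bc}. Then
\[
\Big|\int_DA_1\cN_1Z_1\cdot(Q_1-Q_2)Z_2\,dx\Big|\le C\delta\,\|Z_1\|_{H^2(D)}\|Z_2\|_{H^2(D)} .
\]
\end{proposition}

\begin{proof}
Put $F_j=\cN_jZ_j$ and $Y=\cN_1Z_2-\cN_2Z_2$. By Lemma \ref{le:hertz}, $\cM_jF_j=0$ and
\[
A_1(Q_1-Q_2)Z_2=\cM_1\cN_1Z_2=\cM_1Y+(\cM_1-\cM_2)F_2 .
\]
The electric parts of $F_1$, $F_2$ and $Y$ have zero tangential trace on $\Sigma$, and $Y=0$ for $|x|>2$. Hence $\int_DF_1\cdot\cM_1Y\,dx=0$ by \eqref{eq:green} and \eqref{eq:vanish}. Lemma \ref{le:data} bounds the other term.
\end{proof}

\subsection{Constructing special solutions}

Let $\eta\in\R^3$ be a unit vector with $\eta_3=0$, and let $\tau\ge1$. Write
\[
\|f\|_{\tau\eta}=\|e^{-\tau\eta\cdot x}f\|_{L^2(D)},
\]
and let $\mathbf 1_\tau$ be the indicator function of the layer $\{|x_3|<1/\tau\}$.

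\begin{lemma}\label{le:G}
Choose either the Dirichlet or the Neumann condition on $\Sigma$. There is a linear map $G:L^2(D)\to H^2(D)$ such that $\Delta Gf=f$, the function $Gf$ satisfies the chosen condition, and
\begin{gather}
\|\nabla^lGf\|_{\tau\eta}\le C\tau^{l-1}\|f\|_{\tau\eta},\qquad l=0,1,2,\label{eq:G1}\\
\big\|\mathbf 1_\tau\,(\tau|Gf|+|\nabla Gf|)\big\|_{\tau\eta}\le C\tau^{-1/4}\|f\|_{\tau\eta}.\label{eq:G2}
\end{gather}
\end{lemma}

\begin{proof}
Rotating about the $x_3$-axis, we may take $\eta=(1,0,0)$. Extend $f$ oddly (Dirichlet) or evenly (Neumann) in $x_3$, and then by zero to $(-\pi,\pi)^3$. Expand $e^{-\tau x_1}f=\sum c_ne^{in\cdot x}$ in the orthogonal basis indexed by $n\in(\mathbb Z+\frac12)\times\mathbb Z^2$, and set
\[
Gf=e^{\tau x_1}\sum_n\frac{c_n}{p(n)}\,e^{in\cdot x},\qquad p(n)=\tau^2-|n|^2+2i\tau n_1 .
\]
We have $|p(n)|\ge\tau$ and $|p(n)|\ge|\tau^2-|n|^2|$. Therefore
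\[
\tau^2+|n|^2\le3\tau|p(n)|,
\]
and Parseval's identity gives \eqref{eq:G1}. Termwise differentiation gives $\Delta Gf=f$. As $p$ is even in $n_3$, $Gf$ has the parity of $f$, which yields the boundary condition.

Now fix $n'=(n_1,n_2)$ and let $d=\max(\tau^2-|n'|^2,0)^{1/2}$. Then $|\tau^2-|n|^2|\ge(|n_3|-d)^2$, so
\[
\sum_{n_3}\frac{\tau^2+|n|^2}{|p(n)|^2}\le\sum_{n_3}\frac{3\tau}{|p(n)|}\le\sum_{n_3}\frac{6\tau}{\tau+(|n_3|-d)^2}\le C\tau^{1/2}.
\]
By Parseval's identity in $x'$ and the Cauchy--Schwarz inequality in $n_3$, for each $x_3$,
\[
\int_{(-\pi,\pi)^2}e^{-2\tau x_1}\big(\tau^2|Gf|^2+|\nabla Gf|^2\big)\,dx'\le C\tau^{1/2}\sum_n|c_n|^2 .
\]
Integration over $|x_3|<1/\tau$ gives \eqref{eq:G2}.
\end{proof}

For $k\in\R^3$ with $k\cdot\eta=0$ and $|k|=\tau$, consider the harmonic functions and constant vectors
\[
u^\pm_{\eta,k}(x)=e^{\tau\eta\cdot x}\big(e^{ik\cdot x}\pm e^{ik\cdot\cR x}\big),\qquad a^-=(\eta,0),\quad a^+=(0,\eta)\in\R^3\times\R^3 .
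\]

\begin{proposition}\label{pr:cgo}
There is $\tau_0=\tau_0(U,\omega,M)$ with the following property. For $\tau\ge\tau_0$, either sign and either medium, there is a solution $Z\in H^2(D)^6$ of $(-\Delta+Q)Z=0$ and \eqref{eq:bc} such that
\[
\|\nabla^l(Z-u^\pm_{\eta,k}\,a^\pm)\|_{\tau\eta}\le C\tau^{l-1/2},\qquad l=0,1,2 .
\]
\end{proposition}

\begin{proof}
We first turn the Robin conditions in \eqref{eq:bc} into Neumann conditions. Fix $\theta\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and put
\[
\Lambda=\operatorname{diag}(-\alpha I_3,\beta I_3),\qquad
P(x)=\exp\Big(\theta(\tau x_3)\big(\Lambda(x)-\Lambda(x',0)\big)\Big).
\]
Since $|\Lambda(x)-\Lambda(x',0)|\le C|x_3|$, we have $|P^{-1}|\le C$ and
\begin{equation}\label{eq:P}
|\nabla^l(P-I)|\le C\tau^{l-1}\mathbf 1_\tau,\qquad l=0,1,2 .
\end{equation}
Write $Z=PW$. Near $\Sigma$ we have $e^{-\Lambda}Z=e^{-\Lambda(x',0)}W$. Thus \eqref{eq:bc} amounts to Dirichlet conditions for the components $1,2,6$ of $W$ and Neumann conditions for the components $3,4,5$. The harmonic field $W_0=u^\pm_{\eta,k}a^\pm$ satisfies these. So does $Gf$, if we let $G$ act on each component with the corresponding condition.

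The equation for $Z$ reads $\Delta W=KW$, where
\[
KW=P^{-1}\Big(QPW-(\Delta P)W-2\sum_j\partial_jP\,\partial_jW\Big).
\]
By \eqref{eq:P}, $|KW|\le C|W|+C\mathbf 1_\tau(\tau|W|+|\nabla W|)$. Since the layer has width $2/\tau$, this and Lemma \ref{le:G} give
\[
\|KW_0\|_{\tau\eta}\le C\tau^{1/2},\qquad\|KGf\|_{\tau\eta}\le C\tau^{-1/4}\|f\|_{\tau\eta}.
\]
For large $\tau$, a Neumann series solves $f=KW_0+KGf$ with $\|f\|_{\tau\eta}\le C\tau^{1/2}$. Then $W=W_0+Gf$ satisfies $\Delta W=KW$ and $\|\nabla^lW\|_{\tau\eta}\le C\tau^l$. The estimate follows from $Z-W_0=Gf+(P-I)W$, \eqref{eq:G1} and \eqref{eq:P}.
\end{proof}

\subsection{Proof of the estimate}

Define $q=(q_e,q_m)=(V_{e,1}-V_{e,2},\ V_{m,1}-V_{m,2})$ for $x_3<0$, and extend it evenly. Then $|q|\le C$, and $q=0$ for $|x|>2$. The formulas for $V_e,V_m$ and the evenness of $w$ give
\begin{equation}\label{eq:w}
|\Delta w-q|\le C(|w|+|\nabla w|)\quad\text{a.e. in }\R^3 .
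\end{equation}
We first show that $q$ is small, and then pass from $q$ to $w$.

\begin{proposition}\label{pr:q}
For small $\delta$, one has $\|q\|_{H^{-1}(\R^3)}\le C|\log\delta|^{-1/3}$.
\end{proposition}

\begin{proof}
Write $\delta=e^{-20L}$, where we may assume $L\ge\tau_0\ge1$. Let $|\xi|\le L$ with $\xi'\ne0$, and let $L\le t\le2L$. The unit vectors
\[
\eta=\frac{(\xi_2,-\xi_1,0)}{|\xi'|},\qquad\nu=\frac{(-\xi_3\xi',\,|\xi'|^2)}{|\xi'|\,|\xi|}
\]
are orthogonal to each other and to $\xi$. So $k_1=-\xi/2-t\nu$ and $k_2=-\xi/2+t\nu$ are orthogonal to $\eta$ and have the same length $\tau\in[L,3L]$. Moreover,
\[
k_1+k_2=-\xi,\qquad k_1+\cR k_2=-\xi^*(t),\qquad\text{where }\ \xi^*(t)=\big(\xi',\,2t|\xi'|/|\xi|\big).
\]
Put $u_1=u^-_{\eta,k_1}$ and $u_2=u^-_{-\eta,k_2}$. As $q_e$ is even,
\begin{equation}\label{eq:fourier}
\int_Dq_e\,u_1u_2\,dx=\hat q_e(\xi)-\hat q_e(\xi^*(t)).
\end{equation}

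Proposition \ref{pr:cgo} gives solutions $Z_1,Z_2$ for the two media, with leading terms $(u_1\eta,0)$ and $(u_2\eta,0)$. (For $Z_2$, apply it with $-\eta$ and change the sign of the solution.) They satisfy $\|Z_j\|_{H^2(D)}\le C\tau^2e^{3\tau}$. Since $\diver(u_1\eta)=\tau u_1$, we get from \eqref{eq:principal}
\[
\|A_1\cN_1Z_1-(\tau\nabla u_1,0)\|_{\tau\eta}\le C\tau^{3/2},\qquad
\|Z_2-(u_2\eta,0)\|_{-\tau\eta}\le C\tau^{-1/2}.
\]
In these norms the leading terms have sizes $O(\tau^2)$ and $O(1)$, and the two weights cancel in a product. Up to an error $O(\tau^{3/2})$, the integral in Proposition \ref{pr:identity} therefore equals
\[
\tau\int_D\nabla u_1\cdot(q_eI_3-2\nabla^2w_e)\eta\;u_2\,dx
=\tau^2\!\int_Dq_eu_1u_2\,dx-2\tau\!\int_Du_2\nabla u_1\cdot\partial_\eta\nabla w_e\,dx .
\]
The last integral is zero. Indeed, along each line parallel to $\eta$, the field $u_2\nabla u_1$ is constant and $\nabla w_e$ vanishes for $|x|>2$. Dividing by $\tau^2$ and using \eqref{eq:fourier}, we obtain
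\[
|\hat q_e(\xi)-\hat q_e(\xi^*(t))|\le C\big(\tau^{-1/2}+\delta\tau^2e^{6\tau}\big)\le CL^{-1/2}.
\]
The same computation with $u^+$, $a^+$ and the other diagonal block of $Q$ gives this bound for $\hat q_m(\xi)+\hat q_m(\xi^*(t))$. Hence
\[
|\hat q(\xi)|^2\le2|\hat q(\xi^*(t))|^2+C/L .
\]

We average over $t\in[L,2L]$. Since $q$ is bounded and supported in $\{|x|\le2\}$, Plancherel's theorem in $x_3$ gives $\int_\R|\hat q(\xi',r)|^2dr\le C$ for every $\xi'$. The substitution $r=2t|\xi'|/|\xi|$ then yields
\[
|\hat q(\xi)|^2\le\frac CL\,\frac{|\xi|}{|\xi'|}\qquad\text{for }|\xi|\le L,\ \xi'\neq0 .
\]
The function $|\xi|/|\xi'|$ is homogeneous of degree zero and integrable on the unit sphere. Splitting at $|\xi|=R\le L$, we find
\[
\int_{\R^3}\frac{|\hat q(\xi)|^2}{1+|\xi|^2}\,d\xi\le C\,\frac RL+\frac{C}{R^2}\,\|q\|^2_{L^2}.
\]
The choice $R=L^{1/3}$ finishes the proof.
\end{proof}

\begin{lemma}\label{le:treves}
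Let $\kappa\ge1$, and let $\|\cdot\|_\kappa$ be the norm of $L^2(\R^3,e^{\kappa|x|^2}dx)$. Every compactly supported $y\in H^2(\R^3)$ satisfies
\[
\|y\|_\kappa+\|\nabla y\|_\kappa\le\kappa^{-1/2}\|\Delta y\|_\kappa .
\]
\end{lemma}

\begin{proof}
By density we may take $y$ smooth. The formal adjoint of $\partial_j$ in the weighted space is $\partial_j^*=-\partial_j-2\kappa x_j$. We have $[\partial_j^*,\partial_j]=2\kappa$, and operators with different indices commute. It follows that $\|\nabla y\|_\kappa^2\ge6\kappa\|y\|_\kappa^2$. It also follows that $[\Delta^*,\Delta]=4\kappa\sum_j(\partial_j^*\partial_j+\partial_j\partial_j^*)$, whence $\|\Delta y\|_\kappa^2\ge4\kappa\|\nabla y\|_\kappa^2$.
\end{proof}

To conclude, let $v=\chi_0(\Delta-1)^{-1}q\in H^2(\R^3)^2$. The operator $(\Delta-1)^{-1}$ is bounded from $H^{-1}$ to $H^1$, and $\chi_0q=q$, so
\[
\|v\|_{H^1}+\|\Delta v-q\|_{L^2}\le C\|q\|_{H^{-1}}.
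\]
By \eqref{eq:w}, the function $y=w-v$ satisfies
\[
|\Delta y|\le C(|y|+|\nabla y|)+g,\qquad g=C(|v|+|\nabla v|)+|\Delta v-q| .
\]
Both $y$ and $g$ are supported in $\{|x|<3\}$. Apply Lemma \ref{le:treves} with $\kappa=\kappa(U,\omega,M)$ so large that the terms in $y$ and $\nabla y$ are absorbed. This gives $\|y\|_{H^1}\le C\|g\|_{L^2}\le C\|q\|_{H^{-1}}$. By Proposition \ref{pr:q},
\[
\|\gamma_1-\gamma_2\|_{H^1(U)}+\|\mu_1-\mu_2\|_{H^1(U)}\le C\|w\|_{H^1}\le C\|q\|_{H^{-1}}\le C|\log\delta|^{-1/3},
\]
which is Theorem \ref{th:main} for partially flat domains.

\section{The partially spherical case}\label{sec:sphere}

Let $U$ now be a suitable partially spherical domain. As in \cite{I,COS,Ca}, we use the Kelvin transform. Composing $\mathcal K$ with an orientation reversing isometry, we get a map $\Phi:\tilde U\to U$ from a suitable partially flat domain. It is a diffeomorphism between neighbourhoods of the closures, and it takes $\tilde\Gamma$ to $\Gamma$ and $\tilde\Gamma_0$ to $\Gamma_0$. Its Jacobian matrix $\Phi'$ is a rotation multiplied by a smooth function $\rho>0$.

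For a field $u$ on $U$, put $\Phi^*u=(\Phi')^t(u\circ\Phi)$. This is the pull-back of $1$-forms, which commutes with the exterior derivative. Hence
\[
\curl\Phi^*u=(\det\Phi')(\Phi')^{-1}(\curl u)\circ\Phi=\rho\,\Phi^*(\curl u),
\]
and a change of variables gives $b_{\tilde U}(\Phi^*u,\Phi^*v)=b_U(u,v)$.

By the first identity, $\Phi^*$ is an isomorphism from $\Hc{U}$ to $\Hc{\tilde U}$, and it takes the solutions for $\mu_j,\gamma_j$ onto the solutions for
\[
\tilde\mu_j=\rho\,(\mu_j\circ\Phi),\qquad\tilde\gamma_j=\rho\,(\gamma_j\circ\Phi).
\]
By the second, $N\times u$ vanishes on an open subset of $\partial U$ if and only if $N\times\Phi^*u$ vanishes on its preimage. So $\Phi^*$ induces isomorphisms $TH_0(\Gamma)\to TH_0(\tilde\Gamma)$ and $TH(\Gamma)\to TH(\tilde\Gamma)$, which take Cauchy data sets onto Cauchy data sets. The new sets are therefore at distance at most $C\delta$.

The new coefficients satisfy \eqref{eq:apriori} with a larger $M$. Their differences, and the gradients of these, are at most $C\delta$ on $\tilde\Gamma$. They also satisfy \eqref{eq:neumann}, because $\rho$ cancels in the quotients and a conformal map preserves normal directions. Section \ref{sec:flat} thus gives \eqref{eq:main} in $\tilde U$. Dividing by $\rho$ and composing with $\Phi^{-1}$, we obtain it in $U$. This completes the proof of Theorem \ref{th:main}, and with it that of Theorem \ref{th:caro}.

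\medskip
\noindent\textbf{Remark.} In coordinates centred at the pole of the inversion, $\rho=4r_0^2/|x|^2$. The plane containing $\tilde\Gamma_0$ misses the pole, so $\partial_N\rho\ne0$ on it. Consequently $\partial_N\gamma_j=0$ on $\Gamma_0$ implies $\partial_N\tilde\gamma_j\neq0$ on $\tilde\Gamma_0$, and the even extension of $\tilde\gamma_j$ is not $C^1$. The flat case of Theorem \ref{th:caro} therefore does not apply to the transformed coefficients. This is the reason for working under the conformally invariant hypothesis \eqref{eq:neumann}. If only the flat case of Theorem \ref{th:caro} is wanted, one can extend $\alpha_2,\beta_2$ evenly, take $P=I$ and omit \eqref{eq:G2}.

\end{document}
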